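\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\FHC}{\mathbf{FHC}}
\newcommand{\UFHC}{\mathbf{UFHC}}
\newcommand{\FREC}{\mathbf{FREC}}
\newcommand{\ERG}{\mathbf{ERG}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Frequent hypercyclicity is not a Borel property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bonilla, Grosse-Erdmann, L\'opez-Mart\'{\i}nez and Peris have asked if a frequently recurrent operator with a dense set of orbits tending to zero, or at least a chaotic operator with dense generalized kernel, must be frequently hypercyclic. We show that the answer is negative, and that no Borel condition can tell which of these operators are frequently hypercyclic. To this end we assign to every tree, in a norm-continuous way, a chaotic and mixing Hilbert space operator with dense generalized kernel that is frequently hypercyclic exactly when the tree has an infinite branch. Thus the frequently hypercyclic operators form a complete analytic set, which confirms a conjecture of Grivaux, Matheron and Menet. As a by-product we solve a problem of Menet on weighted densities. We also prove that frequent recurrence is complete analytic on $\ell^1$, while frequent recurrence and ergodicity are Borel on separable reflexive spaces.
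\end{abstract}

\section{Introduction}

Frequent hypercyclicity was introduced by Bayart and Grivaux \cite{BaGr06} and has become one of the central notions of linear dynamics. Its theory lacks a basic tool. Hypercyclicity can be tested on pairs of open sets by Birkhoff's transitivity theorem, and Bonilla and Grosse-Erdmann \cite{BG18} have found a similar test for upper frequent hypercyclicity. For frequent hypercyclicity there are many sufficient conditions, but no comparable characterization.

Recurrence offers a natural approach. Continuing work of Costakis, Manoussos and Parissis \cite{CMP14}, Bonilla, Grosse-Erdmann, L\'opez-Mart\'{\i}nez and Peris \cite{BGLP22} investigated what has to be added to a form of recurrence in order to obtain the matching form of hypercyclicity. They showed that, for the notions based on upper densities, a dense set of orbits that tend to zero is enough. The case of lower density was left open; for subsequent work on frequent recurrence see \cite{GrLo23} and \cite{CaMu24}. From another direction, Grivaux, Matheron and Menet \cite[Section 3]{GMM21} put forward the conjecture that the frequently hypercyclic operators on Hilbert space do not even form a Borel set.

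Our purpose is to settle both problems, which we do with a single construction.

In all that follows, $X$ is a separable real or complex Banach space and $L(X)$ is the space of bounded linear operators on $X$. For $T\in L(X)$, $x\in X$ and $U\subset X$ we write
\[
N(x,U)=\{n\geq 0: T^nx\in U\}.
\]
The lower and the upper density of a set $A\subset\N_0$ are the lower and the upper limit of $\frac1N\card(A\cap[0,N))$ as $N\to\infty$. Intervals are always intervals of integers.

\begin{definition}
A vector $x$ is \textit{frequently hypercyclic} (\textit{upper frequently hypercyclic}) for $T$ if $N(x,U)$ has positive lower density (positive upper density) for each non-empty open set $U$. If there is such a vector, $T$ is given the same name. A vector $x$ is \textit{frequently recurrent} if $N(x,U)$ has positive lower density for each neighbourhood $U$ of $x$, and $T$ is \textit{frequently recurrent} if these vectors are dense. Finally, $T$ is \textit{ergodic} if it has an ergodic invariant Borel probability measure of full support.
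\end{definition}

With the obvious notation for the corresponding sets of operators, we have that
\begin{equation}\label{eq-incl}
\ERG(X)\subset\FHC(X)\subset \UFHC(X)\cap\FREC(X).
\end{equation}
An operator is mixing if, for any non-empty open sets $U$ and $V$, $T^n(U)$ meets $V$ for all large $n$. It is chaotic if it has a dense orbit and a dense set of periodic points. Its generalized kernel is $\bigcup_{n\geq 0}\ker T^n$.

We give $L(X)$ the strong operator topology. Its closed balls are then Polish spaces, so that $L(X)$ is a standard Borel space. A subset is \textit{analytic} if it is the projection of a Borel subset of $L(X)\times P$ for some Polish space $P$, and \textit{coanalytic} if its complement is analytic. An analytic set is \textit{complete} if each analytic subset of the Cantor space is its preimage under a continuous map. A complete analytic set is not coanalytic, and hence not Borel.

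The standard example comes from trees. A \textit{tree} is a subset of the set $\N^{<\N}$ of finite sequences of positive integers that is closed under taking initial segments. The trees form a compact subset $\Tr$ of $\{0,1\}^{\N^{<\N}}$. An \textit{infinite branch} of a tree is an infinite sequence all of whose finite initial segments belong to the tree. The set $\IF$ of trees with an infinite branch is complete analytic \cite[Theorem 27.1]{Kec95}.

In Section \ref{s-main} we state the main result, Theorem \ref{t-main}, and we deduce from it the solutions of the two problems above and of a problem of Menet \cite{Men20}. The operators are constructed in Section \ref{s-constr}, and the proof is completed in Section \ref{s-branch}. In Section \ref{s-l1} we show that frequent recurrence is complete analytic on $\ell^1$. In contrast, we see in Section \ref{s-refl} that on reflexive spaces $\ERG(X)$ and $\FREC(X)$ are Borel. On Hilbert space, therefore, $\FHC(X)$ is the only one of the four sets in \eqref{eq-incl} that is not Borel. Two problems that we leave open are recorded as Questions \ref{q1} and \ref{q2}.

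Our general references are \cite{BaMa09} and \cite{GrPe11} for linear dynamics and \cite{Kec95} for descriptive set theory.

\section{Recurrence, hypercyclicity, and descriptive complexity}\label{s-main}

Suppose that $T^nx\to0$ for a dense set of vectors $x$. If $T$ is frequently recurrent then, by \cite[Theorem 2.12]{BGLP22}, it is upper frequently hypercyclic. In \cite[Question 2.13]{BGLP22} it is asked if $T$ has to be frequently hypercyclic, and if this is at least so when $T$ is chaotic and has a dense generalized kernel.

Menet \cite{Men17} has constructed chaotic operators that are not upper frequently hypercyclic, and mixing ones are given in \cite{GMM21}. By the theorem just quoted, these operators cannot have a dense set of orbits that tend to zero. The memoir \cite{GMM21} also contains chaotic Hilbert space operators that are upper frequently hypercyclic but not frequently hypercyclic. Moreover, it shows that on Hilbert space chaos, mixing and upper frequent hypercyclicity are Borel properties, whereas distributional chaos is not.

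Here is our main result.

\begin{theorem}\label{t-main}
Let $X$ contain a complemented copy of $c_0$ or of $\ell^p$, $1\leq p<\infty$. Then there is a map $\tau\mapsto T_\tau$ from $\Tr$ to $L(X)$, continuous for the operator norm, such that, for every tree $\tau$,
\begin{itemize}
\item[\rm (a)] $T_\tau$ is chaotic and mixing, and it has a dense generalized kernel;
\item[\rm (b)] $T_\tau$ is frequently hypercyclic if and only if $\tau$ has an infinite branch.
\end{itemize}
Any two of these operators differ by a nuclear operator. If $X=c_0$ or $\ell^p$ and $M>1$, then one may also achieve that $\|T_\tau\|\leq M$ for all $\tau$.
\end{theorem}

Apart from Hilbert space, this covers for instance the spaces $L^p[0,1]$, $1\leq p<\infty$, and $C[0,1]$. The proof is given in the next two sections. Let us first draw some consequences. By taking a finite tree we obtain a negative answer to both parts of \cite[Question 2.13]{BGLP22}.

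\begin{corollary}\label{c-question}
On every space $X$ as in Theorem \ref{t-main} there is a chaotic and mixing operator with dense generalized kernel that is not frequently hypercyclic.
\end{corollary}

One might still hope to find the hypothesis that is missing. The following shows that no necessary and sufficient one can be Borel.

\begin{corollary}\label{c-analytic}
Let $X$ be as in Theorem \ref{t-main}. Then $\FHC(X)$ is complete analytic. Moreover, if $\mathcal C$ denotes the set of chaotic and mixing operators on $X$ with dense generalized kernel, then there is no coanalytic set $\mathcal P\subset L(X)$ such that
\[
\mathcal P\cap\mathcal C=\FHC(X)\cap\mathcal C.
\]
\end{corollary}

\begin{proof}
Using a countable base of $X$ one sees that the pairs $(T,x)$ with $x$ frequently hypercyclic for $T$ form a Borel set. Thus $\FHC(X)$ is analytic. Its preimage under $\tau\mapsto T_\tau$ is $\IF$, so that it is complete. The preimage of a set $\mathcal P$ as in the statement would also be $\IF$, which is not coanalytic.
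\end{proof}

In particular, for any $M>1$, the frequently hypercyclic Hilbert space operators of norm at most $M$ do not form a Borel set, be it for the strong, the strong$^*$ or the norm topology. This confirms the conjecture in \cite[Section 3]{GMM21}. Now, a condition of Birkhoff type is built from Borel conditions on $T$ by quantifying over integers and basic open sets, and it therefore defines a Borel set. Hence no such condition characterizes frequent hypercyclicity.

The corollary can also be used to prove that certain operators exist. Let $\mathcal A$ be the set of positive sequences $a=(a_n)_{n\geq0}$ that decrease to $0$ and have a divergent sum. For $a\in\mathcal A$ and $A\subset\N_0$ let
\[
\overline d_a(A)=\limsup_{N\to\infty}\frac{\sum_{n\leq N,\,n\in A}a_n}{\sum_{n\leq N}a_n}.
\]
We call $T$ \textit{upper $a$-frequently hypercyclic} if there is a vector $x$ with $\overline d_a(N(x,V))>0$ for all non-empty open sets $V$. Menet \cite{Men20} has shown that a vector has this property for all $a\in\mathcal A$ if and only if it is frequently hypercyclic, but that the analogous statement for operators fails on $\ell^1$. He asked if it fails on $\ell^p$, $1<p<\infty$, and in particular on Hilbert space \cite[Problem 1]{Men20}. It does.

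\begin{corollary}
On every space $X$ as in Theorem \ref{t-main} there is a chaotic operator that is upper $a$-frequently hypercyclic for every $a\in\mathcal A$ but not frequently hypercyclic.
\end{corollary}

\begin{proof}
Fix a countable base of non-empty open sets. As in \cite{BG18}, $T$ is upper $a$-frequently hypercyclic if and only if, for every basic set $V$, there is some $m\geq1$ such that, for every basic set $U$ and every $N_0$, there are $N\geq N_0$ and $x\in U$ with
\[
\sum_{n\leq N,\,T^nx\in V}a_n>\frac1m\sum_{n\leq N}a_n.
\]
Indeed, sufficiency follows from Baire's theorem. For necessity, note that $\overline d_a$ is translation invariant because $\sum_n|a_n-a_{n+1}|<\infty$, so that one may take for $x$ a suitable iterate of a fixed upper $a$-frequently hypercyclic vector.

Since $x$ can be chosen from a countable dense set, this condition is Borel in $(T,a)$. As $\mathcal A$ is a Borel set of sequences, the set $\mathcal P$ of operators that satisfy the condition for all $a\in\mathcal A$ is coanalytic. It contains $\FHC(X)$, so that, by Corollary \ref{c-analytic}, some operator in $\mathcal P\cap\mathcal C$ is not frequently hypercyclic.
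\end{proof}

For weighted backward shifts on $\ell^p$, frequent hypercyclicity is equivalent to the convergence of a series, see Bayart and Ruzsa \cite{BaRu15}. Their characterization on $c_0$, however, requires the existence of a sequence of subsets of $\N$.

\begin{question}\label{q1}
Do the frequently hypercyclic weighted backward shifts on $c_0$ form a Borel set?
\end{question}

\section{Operators and trees}\label{s-constr}

Our operators are perturbations of a direct sum of finite weighted shifts, in which each block feeds into earlier blocks. This architecture is due to Menet \cite{Men17} and was developed into the operators of C-type in \cite{GMM21}. Defining an operator as a shift with respect to a triangular perturbation of the basis is an idea of Read \cite{Rea85}.

Let us describe how a tree enters. The weights in a block are very large, except on some intervals that we call windows. While a unit mass travels through a window it is accompanied by a prescribed piece of orbit in the earlier blocks, its shadow. Each node of the tree has its own block. In the first window of that block the shadow imitates the block of the preceding node, and in the other windows it visits the terms of a dense sequence. Along an infinite branch these orbits converge to a frequently hypercyclic one. The main work will be to show that nothing else produces such an orbit.

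After renorming we may assume that $X=Z\oplus Y$ with $\|z+y\|=\|z\|+\|y\|$, where $Y=c_0$ or $\ell^p$ and possibly $Z=\{0\}$. We carry out two versions of the construction at once. \textit{Case A} will give Theorem \ref{t-main}. \textit{Case B}, in which we assume that $Y=\ell^1$, is needed for Section \ref{s-l1}.

Fix a number $\rho$ with $1<\rho\leq2$. Let $(e_n)_{n\geq1}$ be the canonical basis of $Y$, and let $(y_k)_{k\geq1}$ be a dense sequence in $X$ with $y_k\in Z\oplus\operatorname{span}\{e_n:n<k\}$. Enumerate $\N^{<\N}$, without repetitions, as $\sigma_0=\varnothing,\sigma_1,\sigma_2,\ldots$ in such a way that, for $k\geq1$, deleting the last term of $\sigma_k$ gives a sequence $\sigma_{\pi(k)}$ with $\pi(k)<k$.

\medskip
\noindent\textit{Blocks.} The construction depends on positive integers $r_j$ and on numbers $\lambda_j$ with $0\leq\lambda_j\leq\rho$, $j\geq1$. They will be chosen below, independently of the tree. We put $d_0=W_0=1$, $\eps_1=\frac{\rho-1}{2}$ and, for $j\geq1$,
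\begin{equation}\label{eq-par}
d_j=4^{j+2}r_j,\quad W_j=\rho^{r_j},\quad \theta_j=W_j^{-1/2},\quad
\eps_{j+1}=\frac{\eps_j\theta_j}{100\,d_jW_j4^{d_j}}.
\end{equation}
Each $r_j$ will be a multiple of $d_{j-1}$. Note that $(W_j)_j$ is increasing and that $\sum_{h\geq j}\eps_h\leq2\eps_j\leq1$.

We cut $(e_n)_n$ into consecutive blocks $(e_{j,i})_{0\leq i<d_j}$, $j\geq1$. Let $E_j$ be the span of block $j$ and $P_j$ the canonical projection onto $E_j$. We set
\[
F_0=Z,\qquad F_j=Z\oplus E_1\oplus\cdots\oplus E_j,\qquad F=\bigcup_{j\geq0}F_j.
\]
Then $F$ is dense in $X$, and $y_k\in F_{k-1}$. The indices $j=3k$ are called \textit{main}, the others \textit{auxiliary}.

\medskip
\noindent\textit{Windows and weights.} The windows of block $j$ are subintervals of $[0,d_j)$. Each of them has a \textit{rank} and a \textit{floor}.
\begin{itemize}
\item[--] If $j=3k-2$ or $j=3k-1$, the only window is $[0,4r_j)$. Its rank is $k$ and its floor is $1/W_j$.
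\item[--] If $j=3k$, there is one window of each rank $\kappa=0,1,\ldots,k$, namely
\[
\big[(1-2^{-\kappa})d_j,\ (1-2^{-\kappa})d_j+4^{-\kappa-1}d_j\big).
\]
Its \textit{source} is the index $h<j$ given by $h=3\pi(k)$ if $\kappa=0$ and by $h=3\kappa-1$ if $\kappa\geq1$. Its floor is $1/W_h$.
\end{itemize}
If $[a,a+\ell)$ is a window of rank $\kappa$ in block $j$, then $\ell$ is a multiple of $4r_j$, and
\begin{equation}\label{eq-plateau}
[a+\ell,\ a+2^{\kappa+1}\ell)\ \text{ is contained in $[0,d_j)$ and meets no window of block $j$.}
\end{equation}
In particular, $d_j-1$ lies in no window. We define
\[
w_{j,i}=\begin{cases}
\max\big(\omega,\ \rho^{\,i-(a+\ell-1)}W_j\big)&\text{if $i$ lies in a window $[a,a+\ell)$ with floor $\omega$,}\\
W_j&\text{otherwise.}
\end{cases}
\]
Then $1/W_j\leq w_{j,i}\leq W_j$ and $w_{j,i+1}\leq\rho w_{j,i}$. The weight equals $W_j$ at the last point of a window. Since $\ell\geq4r_j$, it equals the floor on the first half of a window; in particular, $w_{j,0}\leq1$.

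We put $f_{j,i}=w_{j,i}e_{j,i}$ and write, for $x\in X$,
\[
P_jx=\sum_{i=0}^{d_j-1}x(j,i)f_{j,i},\qquad |x|_j=\sum_{i=0}^{d_j-1}|x(j,i)|.
\]
Thus $w_{j,i}|x(j,i)|\leq\|P_jx\|$, and hence $|x(j,i)|\leq W_j\|P_jx\|$.

\medskip
\noindent\textit{The operator.} Let $\tau$ be a tree. If $k\geq1$, $\sigma_k\in\tau$ and $\pi(k)\geq1$, then we call $3k$ a \textit{child} of $3\pi(k)$. The \textit{descendants} of an index are its children, their children, and so on. Each index is a child of at most one index. Moreover, $\tau$ has an infinite branch if and only if there is an infinite sequence $j_1<j_2<\cdots$ in which each $j_{t+1}$ is a child of $j_t$.

We define $T=T_\tau$ on the spaces $F_j$ by induction, starting with $T=0$ on $Z$. Suppose that $T:F_{j-1}\to F_{j-1}$ and vectors $u_{h,i}\in F_h$, $1\leq h<j$, $0\leq i<d_h$, have been defined. The \textit{shadows} $s_{j,i}\in F_{j-1}$, $0\leq i<d_j$, are given as follows.
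\begin{itemize}
\item[--] If $j=3k-2$ or $j=3k-1$ and $i$ lies in the window, then $s_{j,i}=T^iy_k$.
\item[--] If $j$ is main and $i$ lies in a window with source $h$, then $s_{j,i}=u_{h,\,i\bmod d_h}$, provided that the window has positive rank or that $j$ is a child of $h$.
\item[--] In all other cases, $s_{j,i}=0$.
\end{itemize}
We then put $u_{j,i}=f_{j,i}+s_{j,i}$ and extend $T$ linearly to $F_j$ by
\begin{equation}\label{eq-T}
Tu_{j,i}=u_{j,i+1}\quad(i<d_j-1),\qquad Tu_{j,d_j-1}=\lambda_ju_{j,0}.
\end{equation}
The restriction of $T_\tau$ to $F_j$ only depends on which of $\sigma_1,\ldots,\sigma_j$ belong to $\tau$.

\medskip
\noindent\textit{Choice of the parameters.} In Case A we take
\[
\lambda_{3k-2}=0,\qquad\lambda_{3k-1}=\lambda_{3k}=1\qquad(k\geq1),
\]
so that every vector in $F$ has a finite orbit. In Case B all the $\lambda_j$ will be slightly larger than $1$.

Suppose that $r_h$ and $\lambda_h$ have been chosen for $h<j$. For a candidate $r_j$, let $\Lambda_j$ be the least number $\geq1$ such that
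\[
\|T_\tau^ns_{j,i}\|\leq\Lambda_j
\]
for all $\tau$ and $i$, and for all $n\geq0$ in Case A, for $n=0,1$ in Case B. Each of these vectors is zero or of the form $T_\tau^my$, where $y$ is $y_k$ (with $3k-2\leq j\leq 3k$) or one of the $u_{h,i}$, $h<j$, and where $m\leq4r_j$ in Case B. There are only finitely many possibilities for $y$ and for $T_\tau|_{F_{j-1}}$, and they do not depend on $r_j$. In Case A the orbit of $y$ is finite. In Case B it follows from \eqref{eq-T}, $\lambda_h\leq\rho$ and $d_h\geq64$ that $\|T_\tau^my\|=O(\rho^{m/64})$. In both cases $\Lambda_j=O(\rho^{r_j/16})$ as $r_j\to\infty$. We can therefore choose a multiple $r_j$ of $d_{j-1}$ so large that
\begin{equation}\label{eq-choice}
d_j\theta_j\Lambda_j\leq\eps_j.
\end{equation}
In particular, $1/W_j<\theta_j\leq\eps_j/d_j\leq\frac1{128}$. In Case B we then put
\begin{equation}\label{eq-lambda}
\lambda_j=1+\frac{\eps_{j+1}}{2W_j\Lambda_j}\leq\rho.
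\end{equation}
This completes the definition of $T_\tau$ on $F$.

\medskip
We will compare $T$ with the operator $R$, independent of $\tau$, that vanishes on $Z$ and satisfies
\[
Rf_{j,i}=f_{j,i+1}\quad(i<d_j-1),\qquad Rf_{j,d_j-1}=\lambda_jf_{j,0}.
\]
It commutes with every $P_j$, and $\|R\|\leq\rho$ by the properties of the weights.

\begin{lemma}\label{l-bdd}
The map $T=T_\tau$ extends to an operator on $X$ such that $\|T\|\leq4$ and
\[
\|P_j(T-R)\|\leq3\eps_{j+1},\quad j\geq1.
\]
The map $\tau\mapsto T_\tau$ is strongly continuous. In Case A it is norm continuous, $T-R$ is nuclear, and $\|T\|\leq2\rho-1$.
\end{lemma}

\begin{proof}
The map $D=T-R$ vanishes on $Z$. By \eqref{eq-T} and since $s_{j,d_j-1}=0$,
\[
Df_{j,i}=s_{j,i+1}-Ts_{j,i}\quad(i<d_j-1),\qquad Df_{j,d_j-1}=\lambda_js_{j,0}.
\]
Write $D=D'+D''$, where $D''f_{j,i}=Df_{j,i}$ if $i$ and $i+1$ lie in the same window, while $D''$ vanishes on the other $f_{j,i}$ and on $Z$.

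If $D'f_{j,i}\neq0$ then $w_{j,i}=W_j$. Hence
\[
\|D'e_{j,i}\|\leq 2\Lambda_j/W_j\leq\theta_j\Lambda_j\leq\eps_j/d_j.
\]
Thus $D'$ extends to a nuclear operator with $\|D'P_j\|\leq\eps_j$ and $\|D'\|\leq\rho-1$. Since $D'(E_h)\subset F_{h-1}$, we also have that $\|P_jD'\|\leq\sum_{h>j}\eps_h\leq2\eps_{j+1}$.

If $D''f_{j,i}\neq0$ then $j$ is main, $i$ lies in a window with some source $h\geq1$, $i+1$ is a multiple of $d_h$, and $D''f_{j,i}=(1-\lambda_h)u_{h,0}$. No source is of the form $3k-2$, so that $D''=0$ in Case A. In Case B we have that $w_{j,i}\geq1/W_h$ and $\|u_{h,0}\|\leq2\Lambda_h$. By \eqref{eq-lambda}, $D''e_{j,i}$ is then a vector in $F_h$ of norm at most $\eps_{h+1}$. Since $Y=\ell^1$, it follows that $\|D''\|\leq\eps_2$ and $\|P_mD''\|\leq\sup_{h\geq m}\eps_{h+1}=\eps_{m+1}$ for all $m\geq1$.

This proves the norm estimates. If two trees $\tau$ and $\tau'$ contain the same sequences among $\sigma_1,\ldots,\sigma_j$, then $T_\tau=T_{\tau'}$ on $F_j$. This gives strong continuity, and in Case A it shows that $\|T_\tau-T_{\tau'}\|\leq4\eps_{j+1}$.
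\end{proof}

\begin{lemma}\label{l-chaos}
In Case A, $T$ is chaotic and mixing, and it has a dense generalized kernel.
\end{lemma}

\begin{proof}
The vector $u_{3k-2,0}$ belongs to the generalized kernel, and $u_{3k-1,0}$ is periodic. Both are within $1/W_{3k-2}$ of $y_k$. Hence the generalized kernel and the set of periodic points are dense.

It remains to show mixing. Given non-empty open sets $U$ and $V$, choose $z\in U$ in the generalized kernel and a periodic point $y\in V$, of period $q$. For $0\leq t<q$ choose $z_t$ in the generalized kernel such that $z+T^ty-z_t\in U$. If $n$ is large and $t\equiv-n\pmod q$, then $T^n(z+T^ty-z_t)=y\in V$.
\end{proof}

\section{Frequent hypercyclicity and infinite branches}\label{s-branch}

Unless stated otherwise, the results of this section hold in both cases. We begin with the easier implication. In Case A the vector below is a limit of periodic points, as in the criteria of \cite[Section 5]{GMM21}.

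\begin{theorem}\label{t-ill}
If $\tau$ has an infinite branch then $T_\tau$ is frequently hypercyclic.
\end{theorem}

\begin{proof}
Let $j_1<j_2<\cdots$ be main indices such that each $j_{t+1}$ is a child of $j_t$. On the first half of the window of rank $0$ in block $j_{t+1}$ the weight is $1/W_{j_t}$, so that
\[
\|u_{j_{t+1},n}-u_{j_t,\,n\bmod d_{j_t}}\|=1/W_{j_t}\leq\eps_{j_t},\quad 0\leq n<d_{j_{t+1}}/8.
\]
Hence $x=\lim_tu_{j_t,0}$ exists, $T^nx=\lim_tu_{j_t,n}$ for every $n\geq0$, and
\begin{equation}\label{eq-follow}
\|T^nx-u_{j_t,\,n\bmod d_{j_t}}\|\leq2\eps_{j_t},\quad 0\leq n<d_{j_{t+1}}/8.
\end{equation}

Fix $\kappa\geq1$, put $h=3\kappa-1$, and let $V_\kappa$ be the closed ball of radius $4\eps_h$ around $y_\kappa$. Every non-empty open set contains one of these balls. It therefore suffices to show that $N(x,V_\kappa)$ has positive lower density.

If $j_t>h$ then block $j_t$ has a window of rank $\kappa$. Let $I_t$ be the set of multiples of $d_h$ in its first half. As $d_h$ divides $r_{j_t}$, we have that $\card I_t=c\,d_{j_t}$, where $c=4^{-\kappa-1}/(2d_h)$ does not depend on $t$. For $i\in I_t$,
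\[
\|u_{j_t,i}-y_\kappa\|=\|f_{j_t,i}+f_{h,0}\|\leq2/W_h\leq2\eps_h.
\]
By \eqref{eq-follow}, $T^nx\in V_\kappa$ whenever $n<d_{j_{t+1}}/8$ and $n\bmod d_{j_t}\in I_t$.

Now let $N$ be large, and choose $t$ with $d_{j_t}\leq N<d_{j_{t+1}}$. The number $N'=\min(N,d_{j_{t+1}}/8)$ is at least $d_{j_t}$ and at least $N/8$. Consequently,
\[
\card\big(N(x,V_\kappa)\cap[0,N)\big)\geq c\,d_{j_t}\Big\lfloor\frac{N'}{d_{j_t}}\Big\rfloor\geq\frac{cN'}2\geq\frac{cN}{16}.\qedhere
\]
\end{proof}

For the converse we have to control arbitrary orbits. We first note that, during one period, a block hardly feels the other blocks.

\begin{lemma}\label{l-short}
If $\|x\|\leq1$ and $0\leq n\leq d_j$, then $|(T^nx-R^nx)(j,i)|\leq\theta_j/2$ for all $i$.
\end{lemma}

\begin{proof}
We have that $P_j(T^n-R^n)=\sum_{t<n}R^{n-1-t}P_j(T-R)T^t$. By Lemma \ref{l-bdd} and \eqref{eq-par}, this operator has norm at most $d_j4^{d_j}\eps_{j+1}\leq\theta_j/(2W_j)$.
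\end{proof}

Together with \eqref{eq-plateau}, this means that mass in a window of high rank is soon followed by a comparatively very long stretch of time during which the orbit is large. The next lemma says that few elements of a set of positive lower density are followed by such a gap. This is the step that requires lower rather than upper density.

\begin{lemma}\label{l-gaps}
Let $G\subset\N_0$ contain $0$ and have positive lower density. Then there is an integer $K\geq1$ such that
\[
G'=\{n\in G: G\cap[n+\ell,n+2^K\ell]\neq\varnothing\text{ for every integer }\ell\geq1\}
\]
contains $0$ and has positive lower density.
\end{lemma}

\begin{proof}
There is some $\delta$, $0<\delta\leq1$, such that $\card(G\cap[0,N))\geq\delta N$ for all $N\geq1$. Choose $K$ with $Q:=2^K-1\geq4/\delta^2$. By a gap we mean a maximal interval $[b,b+g)$ in $\N_0\setminus G$. For every gap we have that $\delta(b+g)\leq b$.

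Let $n\in G\setminus G'$, $n<N$. Then some interval $[n+\ell,n+2^K\ell]$ lies in a gap $[b,b+g)$. Hence $g\geq Q\ell$ and
\[
0<b-n\leq\ell\leq\frac gQ\leq\frac b{\delta Q}\leq\frac b2.
\]
Thus $b<2N$, and so $b+g\leq2N/\delta$. Moreover, a gap of length $g$ arises in this way from at most $g/Q$ integers $n$. Since the gaps are disjoint,
\[
\card\big((G\setminus G')\cap[0,N)\big)\leq\frac{2N}{\delta Q}\leq\frac{\delta N}2.
\]
Therefore $\card(G'\cap[0,N))\geq\delta N/2$ for all $N\geq1$. For $N=1$ this gives that $0\in G'$.
\end{proof}

Given $K\geq1$, let $\Omega_j$ denote the union of the windows of rank at least $K$ in block $j$. We call a vector $z$ \textit{$K$-clean} if
\[
|z(j,i)|\leq2\theta_j\quad\text{for all $j\geq1$ and $i\in\Omega_j$.}
\]
For $x\in X$ and $L\geq1$ we write $x_L=x-\sum_{j>L}P_jx\in F_L$.

\begin{lemma}\label{l-clean}
Suppose that $\|x\|\leq1$ and that $G=\{n\geq0:\|T^nx\|\leq1\}$ has positive lower density. Let $K$ and $G'$ be as in Lemma \ref{l-gaps}, and let $n\in G'$. Then we have the following:
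\begin{itemize}
\item[\rm (a)] $|(T^nx)(j,i)|<\theta_j$ for all $j\geq1$ and $i\in\Omega_j$;
\item[\rm (b)] $T^nx_L$ is $K$-clean for all sufficiently large $L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z=T^nx$, and suppose that $|z(j,i)|\geq\theta_j$ for some $i$ in a window $[a,a+\ell)$ of rank $\kappa\geq K$. Choose $m\in[\ell,2^K\ell]$ with $n+m\in G$. Then $i+m\in[a+\ell,a+2^{\kappa+1}\ell)$. By \eqref{eq-plateau} we have that $i+m<d_j$ and $w_{j,i+m}=W_j$. Since $(R^mz)(j,i+m)=z(j,i)$, Lemma \ref{l-short} gives that
\[
\|T^mz\|\geq W_j\theta_j/2=1/(2\theta_j)>1,
\]
which contradicts $n+m\in G$.

(b) Since $T^nx_L\in F_L$, it suffices by (a) to show that $|(T^n(x-x_L))(j,i)|\leq\theta_j$ for $j\leq L$. If $d_j\geq n$, this follows from Lemma \ref{l-short}, because $\|x-x_L\|\leq1$ and $P_j(x-x_L)=0$. For the finitely many $j$ with $d_j<n$ it holds once $L$ is large, because $x_L\to x$.
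\end{proof}

We will now see that, between two times at which an orbit is clean, the windows of positive rank leave almost no trace in the high blocks, however far apart these times are. The reason is algebraic. Define linear maps $\Phi,C,S:F\to F$ by $\Phi=I$ on $Z$, $\Phi f_{j,i}=u_{j,i}$, and
\begin{align*}
Cf_{j,i}&=f_{h,\,i\bmod d_h}&&\text{if $j$ is a child of $h$ and $i$ lies in the window of rank $0$,}\\
Sf_{j,i}&=s_{j,i}&&\text{if $i$ lies in a window of positive rank,}
\end{align*}
while $C$ and $S$ vanish on the remaining $f_{j,i}$ and on $Z$. Both $C$ and $S$ map $F_j$ into $F_{j-1}$, so that they are nilpotent on each $F_j$. Hence $I-C$ and $I+S$ are invertible on $F$. By construction,
\[
T\Phi=\Phi R\qquad\text{and}\qquad\Phi=I+S+\Phi C.
\]
The second identity shows that $\Phi$ is invertible with $\Phi^{-1}=(I-C)\Psi$, where $\Psi=(I+S)^{-1}$. The first one then gives that
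\begin{equation}\label{eq-conj}
(I-C)\Psi T^nz=R^n(I-C)\Psi z,\quad z\in F,\ n\geq0.
\end{equation}

We need one estimate for each of $C$ and $S$. Clearly, for $v\in F$,
\begin{equation}\label{eq-C}
|Cv|_j\leq\sum_{h\text{ child of }j}|v|_h.
\end{equation}
Next, the shadows in a window of rank $\kappa\geq1$ belong to $F_{3\kappa-1}$. Thus, if $j\geq3K$, then $P_jSf_{h,i}\neq0$ implies that $h>j$ and $i\in\Omega_h$. It follows that
\begin{equation}\label{eq-S}
|Sv|_j\leq d_jW_j\sum_{h>j}\Lambda_h\sum_{i\in\Omega_h}|v(h,i)|,\quad j\geq3K.
\end{equation}

\begin{lemma}\label{l-psi}
If $z\in F$ is $K$-clean, then $|z-\Psi z|_j\leq\theta_j/10$ for all $j\geq3K$.
\end{lemma}

\begin{proof}
Let $v=\Psi z$, so that $z-v=Sv$. The claim is trivial for large $j$, and we use downward induction. If it holds for all $h>j$, where $j\geq3K$, then $|v(h,i)|\leq3\theta_h$ for $h>j$ and $i\in\Omega_h$. By \eqref{eq-S}, \eqref{eq-choice} and \eqref{eq-par},
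\[
|Sv|_j\leq3d_jW_j\sum_{h>j}\eps_h\leq6d_jW_j\eps_{j+1}\leq\theta_j/10.\qedhere
\]
\end{proof}

\begin{theorem}\label{t-well}
In Case A, if $\tau$ has no infinite branch then $T_\tau$ is not frequently hypercyclic.
\end{theorem}

\begin{proof}
Suppose that $x$ is frequently hypercyclic for $T=T_\tau$. Replacing $x$ by one of its iterates we may assume that $\|x\|\leq1$. Let $K$ and $G'$ be as in Lemma \ref{l-clean}, and recall that $0\in G'$. We call an index $j$ \textit{active} if $|x(j,i)|\geq\theta_j$ for some $i$.

\smallskip
\textit{Step 1. There are infinitely many active indices.} For $j\geq2$ we have that $T^nf_{j,i}=T^nu_{j,i}-T^ns_{j,i}$, where $T^nu_{j,i}$ is zero or some $u_{j,i'}$, and $P_1u_{j,i'}=P_1s_{j,i'}$. Hence $\|P_1T^nf_{j,i}\|\leq2\Lambda_j$ for all $n\geq0$. If no index $j>L$ were active, we would obtain that
\[
\|P_1T^nx\|\leq\|T^nx_L\|+2\sum_{j>L}d_j\theta_j\Lambda_j\leq\|T^nx_L\|+2.
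\]
Since $x_L$ has a finite orbit, $x$ could not be hypercyclic.

\smallskip
\textit{Step 2. The set $J$ of active main indices $j\geq3K$ without active descendants is infinite.} Let $j\geq3K$ be auxiliary. Its window has rank at least $K$, so that $|x(j,i)|<\theta_j$ on the window by Lemma \ref{l-clean}(a). Outside the window, $|x(j,i)|\leq1/W_j<\theta_j$. Thus all active indices $j\geq3K$ are main.

Starting from any of them, pass to an active descendant as long as there is one. Since $\tau$ has no infinite branch the process stops, and it stops in $J$. By Step 1, $J$ is unbounded.

\smallskip
\textit{Step 3. If $j\in J$ and $n\in G'$ then $|T^nx-R^nx|_j\leq\theta_j/2$.} Let $L\geq j$ be so large that $x_L$ and $T^nx_L$ are $K$-clean, and put
\[
v=\Psi x_L,\qquad v'=\Psi T^nx_L,\qquad b=(I-C)v.
\]
By \eqref{eq-conj} we have that $v'=\sum_{t\geq0}C^tR^nb$, which is a finite sum. Hence
\[
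v'-R^nv=-R^nCv+\sum_{t\geq1}C^tR^nb.
\]
Let $\Delta$ be the set of descendants of $j$. In Case A, $R$ does not increase any of the seminorms $|\cdot|_h$. Since each index is a child of at most one index, \eqref{eq-C} yields
\[
|v'-R^nv|_j\leq\sum_{h\in\Delta}|v|_h+\sum_{h\in\Delta}|b|_h\leq3\sum_{h\in\Delta}|v|_h.
\]
No $h\in\Delta$ is active, so that $|v|_h\leq d_h\theta_h+\theta_h/10\leq2\eps_h$ by Lemma \ref{l-psi}. Therefore $|v'-R^nv|_j\leq12\eps_{j+1}\leq\theta_j/10$. Applying Lemma \ref{l-psi} twice more we find that
\[
|T^nx_L-R^nx_L|_j\leq|T^nx_L-v'|_j+|v'-R^nv|_j+|v-x_L|_j\leq\tfrac3{10}\theta_j.
\]
It remains to let $L\to\infty$.

\smallskip
\textit{Step 4. The set $G'$ has density zero.} For $j\in J$ choose $i_j$ with $|x(j,i_j)|\geq\theta_j$. Let $n\in G'$ and $i=(i_j+n)\bmod d_j$. Since $\lambda_j=1$ we have that $(R^nx)(j,i)=x(j,i_j)$, and Step 3 gives that $|(T^nx)(j,i)|\geq\theta_j/2$. As $\|T^nx\|\leq1$, it follows that $w_{j,i}\leq2/\theta_j<W_j$. But the weight equals $W_j$ on $[d_j/4,d_j/2)$. Thus, for every $j\in J$,
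\[
G'\subset A_j:=\{n\geq0:(i_j+n)\bmod d_j\notin[d_j/4,d_j/2)\}.
\]
Up to a finite set, $A_j$ is a union of intervals of length $3d_j/4$, repeated with period $d_j$, and this length is a multiple of $d_{j-1}$. Hence intersecting a $d_{j-1}$-periodic set with $A_j$ multiplies its density by $3/4$. Since $d_h$ divides $d_{j-1}$ for $h<j$, the intersection of any $q$ of the sets $A_j$, $j\in J$, has density $(3/4)^q$. The claim now follows from Step 2.

\smallskip
This is a contradiction, because $G'$ has positive lower density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
We take Case A and combine Lemmas \ref{l-bdd} and \ref{l-chaos} with Theorems \ref{t-ill} and \ref{t-well}. For the last assertion we let $Z=\{0\}$ and choose $\rho$ with $2\rho-1\leq M$.
\end{proof}

\section{Frequent recurrence on $\ell^1$}\label{s-l1}

The operators of Case A are all frequently recurrent, because they are chaotic. In Case B the periodic orbits have been made slightly expanding. A block can then only be kept under control by its children, and this leads to a stronger dichotomy.

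\begin{theorem}\label{t-l1}
Let $X$ contain a complemented copy of $\ell^1$. Then there is a strongly continuous map $\tau\mapsto T_\tau$ from $\Tr$ to $L(X)$ with the following properties:
\begin{itemize}
\item[\rm (a)] if $\tau$ has an infinite branch then $T_\tau$ is frequently hypercyclic;
\item[\rm (b)] otherwise, $T_\tau$ has no non-zero frequently recurrent vector.
\end{itemize}
In particular, $\FREC(X)$ is complete analytic.
\end{theorem}

\begin{proof}
We take Case B. Continuity was shown in Lemma \ref{l-bdd}, and (a) is Theorem \ref{t-ill}. For each open set $U$, the operators that have a frequently recurrent vector in $U$ form an analytic set, and $\FREC(X)$ is a countable intersection of such sets. Thus the final assertion follows from (a) and (b).

For (b), let $\tau$ have no infinite branch, and let $x$ be frequently recurrent for $T=T_\tau$. After scaling we may assume that $\|x\|<1$. Then the closed unit ball is a neighbourhood of $x$, so that Lemma \ref{l-clean} applies; let $K$ and $G'$ be as there. By part (a) of that lemma, with $n=0$, every $x_L$ is $K$-clean. We put $v_L=\Psi x_L$ and $b_L=(I-C)v_L$.

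The weights in block $j$, and in all windows with source $j$, are at least $1/W_j$. Since $Y=\ell^1$, this implies that
\begin{equation}\label{eq-l1}
|z|_j\leq W_j\|z\|\quad\text{and}\quad|Cz|_j\leq W_j\|z\|,\quad z\in F.
\end{equation}

We first claim that $|b_L|_j\to0$ as $L\to\infty$, for every $j\geq3K$. Let $n\in G'$. If $L$ is large, then $z=T^nx_L$ is $K$-clean and $\|z\|\leq2$. By \eqref{eq-conj}, \eqref{eq-C}, \eqref{eq-l1} and Lemma \ref{l-psi},
\begin{align*}
\lambda_j^{\lfloor n/d_j\rfloor}|b_L|_j&\leq|R^nb_L|_j=|(I-C)\Psi z|_j\\
&\leq|(I-C)z|_j+\sum_{h\geq j}|z-\Psi z|_h\leq4W_j+1.
\end{align*}
Since $\lambda_j>1$ and $G'$ is infinite, the claim follows.

Next we show that $|v_L|_j\to0$ for every $j\geq3K$. If not then, as $\tau$ has no infinite branch, there is some $j\geq3K$ for which this fails while it holds for all children of $j$. Now,
\[
|v_L|_j\leq|b_L|_j+\sum_{h\text{ child of }j}|CP_hv_L|_j.
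\]
The term of index $h$ in the sum is at most $|v_L|_h$, and so it tends to $0$. By \eqref{eq-C}, \eqref{eq-l1} and Lemma \ref{l-psi} it is also at most $W_j\|P_hx\|+\theta_h$, which is summable in $h$. By dominated convergence we get that $|v_L|_j\to0$, a contradiction.

Finally, let $j\geq3K$. For $L\geq j$ we have that $|x|_j\leq|v_L|_j+|Sv_L|_j$. When we apply \eqref{eq-S} to $v_L$, the term of index $h$ in the sum is at most $\min(\Lambda_h|v_L|_h,3\eps_h)$. Hence $|Sv_L|_j\to0$, again by dominated convergence, and $P_jx=0$.

We have shown that $x\in F_{3K}$. On this space, $\Phi$ is an isomorphism that conjugates $R$ to $T$. Thus $b=\Phi^{-1}x$ is a limit point of its own orbit under $R$. But $|R^nb|_j\to\infty$ unless $P_jb=0$. It follows that $b\in Z$, so that $Rb=0$ and hence $b=0$. Therefore $x=0$.
\end{proof}

\section{Recurrence, ergodicity, and reflexivity}\label{s-refl}

In this section $X$ is reflexive. Grivaux and Matheron \cite{GrMa14} discovered that weak compactness then allows one to turn orbits into invariant measures, and Grivaux and L\'opez-Mart\'{\i}nez \cite{GrLo23} applied this method to recurrence. We use it to show that Theorem \ref{t-l1} has no analogue on reflexive spaces, and that on these spaces Theorem \ref{t-main} has no analogue for ergodicity.

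For $T\in L(X)$, $x\in X$, $A\subset X$ and $N,m\geq1$ we put
\begin{gather*}
\varphi_N(x,A)=\tfrac1N\card\{0\leq n<N:T^nx\in A\},\\
A^{[m]}=\{x\in A:\varphi_N(x,A)\geq\tfrac1m\text{ for all }N\geq1\}.
\end{gather*}
Let $D_r$ be the closed ball of radius $r$ around $0$. Recall that closed balls are compact and metrizable in the weak topology, and that the weak and the norm topology have the same Borel sets. The following lemma is essentially contained in \cite{GrMa14} and \cite{GrLo23}; we include a short proof.

\begin{lemma}\label{l-measure}
Let $A\subset X$ be weakly compact. Then there is a $T$-invariant probability measure $\mu$ with $\mu(A)>0$ if and only if $A^{[m]}\neq\varnothing$ for some $m\geq1$.
\end{lemma}

\begin{proof}
If $\mu$ is invariant then, by the pointwise ergodic theorem, $\varphi_N(x,A)$ has a positive limit for $\mu$-almost every $x\in A$. Each such point belongs to some $A^{[m]}$.

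Conversely, let $x\in A^{[m]}$, and fix a free ultrafilter on $\N$. For $r\in\N$ let $\mu_r$ be the limit, along the ultrafilter, of the measures
\[
\frac1N\sum_{n<N,\ T^nx\in D_r}\delta_{T^nx}
\]
on the weakly compact set $D_r$. Testing against non-negative weakly continuous functions we see that $\mu_r\leq\mu_{r+1}$, and that $\mu_r\circ T^{-1}\leq\mu_{r'}$ if $r'\geq r\|T\|$. Thus $\mu=\sup_r\mu_r$ is a measure of mass at most $1$ with $\mu\circ T^{-1}\leq\mu$. Both sides have the same mass, so that $\mu$ is invariant. Since $A$ is a weakly closed subset of some $D_r$, we have that $\mu(A)\geq1/m$. It remains to normalize $\mu$.
\end{proof}

Let $\mathcal B$ be the family of closed balls with positive rational radius and centre in a fixed countable dense set. For $B\in\mathcal B$ and $q,m\geq1$ let
\[
B_{q,m}=\{x\in B:\varphi_N(x,D_{1/q})\geq1-\tfrac1q\text{ for all }N\geq m\}.
\]
If $A$ is weakly closed then $\varphi_N(\cdot,A)$ is weakly upper semicontinuous. Hence the sets $B^{[m]}$, $B_{q,m}$ and $(B_{q,m})^{[m]}$ are weakly compact.

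The proof of part (b) below uses Baire's theorem in a space of invariant measures, a method that was applied to operators in \cite{GrMa14}.

\begin{theorem}\label{t-refl}
Let $X$ be reflexive and $T\in L(X)$.
\begin{itemize}
\item[\rm (a)] $T$ is frequently recurrent if and only if, for every $B\in\mathcal B$, there is some $m\geq1$ with $B^{[m]}\neq\varnothing$.
\item[\rm (b)] $T$ is ergodic if and only if, for every $B\in\mathcal B$ and $q\geq1$, there is some $m\geq1$ with $(B_{q,m})^{[m]}\neq\varnothing$.
\end{itemize}
Moreover, $\FREC(X)$ and $\ERG(X)$ are Borel sets.
\end{theorem}

\begin{proof}
(a) A frequently recurrent vector in the interior of $B$ belongs to some $B^{[m]}$. Conversely, if $B^{[m]}\neq\varnothing$ then $\mu(B)>0$ for some invariant probability measure $\mu$. By the ergodic theorem, applied to the sets of a countable base, $\mu$-almost every vector is frequently recurrent. Thus $B$ contains such a vector.

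(b) Let $\mu$ be ergodic and of full support, and let $B$ and $q$ be given. Replacing $\mu$ by its image under $x\mapsto tx$, with $t>0$ small, we may assume that $\mu(D_{1/q})>1-1/q$. Then almost every point of $B$ lies in some $B_{q,m}$, so that one of these sets has positive measure. Since they increase with $m$, the condition follows from Lemma \ref{l-measure}.

Conversely, assume the condition. By Lemma \ref{l-measure} and the ergodic decomposition theorem there are, for any $B$ and $q$, some $m$ and an ergodic probability measure $\mu$ with $\mu(B_{q,m})>0$. By the ergodic theorem,
\begin{equation}\label{eq-mu}
\mu(B)>0\quad\text{and}\quad\mu(D_{1/q})\geq1-\tfrac1q.
\end{equation}
Let $\mathcal E$ be the closure of the set of ergodic probability measures for the Prokhorov metric associated with the norm of $X$. It is a non-empty complete metric space that consists of invariant measures. For a non-empty open set $V$ let
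\[
\mathcal E_V=\Big\{\nu\in\mathcal E:\nu\Big(\bigcup_{n\geq0}T^{-n}(V)\Big)=1\Big\}.
\]
This is a $G_\delta$-set, and we claim that it is dense in $\mathcal E$.

Let $\nu$ be ergodic and $q\geq1$. Choose an open set $U$ with $\nu(U)>0$ and a ball $B\in\mathcal B$ such that $U+B\subset V$, and let $\mu$ be an ergodic measure that satisfies \eqref{eq-mu}. Since $\nu$ and $\mu$ are ergodic, almost every ergodic component of $\nu\otimes\mu$ for $T\times T$ has marginals $\nu$ and $\mu$. We can thus choose such a component $\xi$ with $\xi(U\times B)>0$. The image $\nu'$ of $\xi$ under $(x,y)\mapsto x+y$ is ergodic for $T$, and $\nu'(V)>0$. Hence $\nu'\in\mathcal E_V$. Moreover, $\xi\{(x,y):\|y\|>1/q\}\leq1/q$, so that the distance between $\nu$ and $\nu'$ is at most $1/q$. This proves the claim.

By Baire's theorem some invariant measure belongs to $\mathcal E_V$ for all $V$ in a countable base, which means that it is carried by the hypercyclic vectors. The same is then true for one of its ergodic components. The support of that component is closed and invariant and contains a hypercyclic vector, so that it is all of $X$.

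For the final assertion, fix $B$, $q$ and $m$, and give $B$ the weak topology. The pairs $(T,x)$ with $x\in B^{[m]}$ form a Borel subset of $L(X)\times B$ whose section at each $T$ is compact, and so do the pairs with $x\in(B_{q,m})^{[m]}$. By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec95}, a Borel subset of the product of a standard Borel space and a Polish space has a Borel projection onto the first factor if its sections are $\sigma$-compact. In view of (a) and (b), $\FREC(X)$ and $\ERG(X)$ are therefore Borel.
\end{proof}

Frequently hypercyclic Hilbert space operators that are not ergodic were first obtained in \cite{GMM21}. We can now see that a dense generalized kernel does not close this gap either.

\begin{corollary}
On $\ell^p$, $1<p<\infty$, there is a chaotic, mixing and frequently hypercyclic operator with dense generalized kernel that is not ergodic.
\end{corollary}

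\begin{proof}
With the operators of Theorem \ref{t-main}, the trees $\tau$ for which $T_\tau$ is ergodic form a Borel subset of $\Tr$ that is contained in $\IF$. It cannot be all of $\IF$.
\end{proof}

Theorem \ref{t-l1} shows that, for frequent recurrence, reflexivity cannot be dropped in Theorem \ref{t-refl}. For ergodicity we do not know the answer.

\begin{question}\label{q2}
Is $\ERG(X)$ a Borel set for every separable Banach space $X$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaGr06} F. Bayart and S. Grivaux, Frequently hypercyclic operators, \textit{Trans. Amer. Math. Soc.} 358 (2006), 5083--5117.

\bibitem{BaMa09} F. Bayart and \'E. Matheron, \textit{Dynamics of linear operators}, Cambridge University Press, Cambridge, 2009.

\bibitem{BaRu15} F. Bayart and I. Z. Ruzsa, Difference sets and frequently hypercyclic weighted shifts, \textit{Ergodic Theory Dynam. Systems} 35 (2015), 691--709.

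\bibitem{BG18} A. Bonilla and K.-G. Grosse-Erdmann, Upper frequent hypercyclicity and related notions, \textit{Rev. Mat. Complut.} 31 (2018), 673--711.

\bibitem{BGLP22} A. Bonilla, K.-G. Grosse-Erdmann, A. L\'opez-Mart\'{\i}nez and A. Peris, Frequently recurrent operators, \textit{J. Funct. Anal.} 283 (2022), 109713.

\bibitem{CaMu24} R. Cardeccia and S. Muro, Frequently recurrent backward shifts, arXiv:2407.11799.

\bibitem{CMP14} G. Costakis, A. Manoussos and I. Parissis, Recurrent linear operators, \textit{Complex Anal. Oper. Theory} 8 (2014), 1601--1643.

\bibitem{GrLo23} S. Grivaux and A. L\'opez-Mart\'{\i}nez, Recurrence properties for linear dynamical systems: an approach via invariant measures, \textit{J. Math. Pures Appl.} 169 (2023), 155--188.

\bibitem{GrMa14} S. Grivaux and \'E. Matheron, Invariant measures for frequently hypercyclic operators, \textit{Adv. Math.} 265 (2014), 371--427.

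\bibitem{GMM21} S. Grivaux, \'E. Matheron and Q. Menet, Linear dynamical systems on Hilbert spaces: typical properties and explicit examples, \textit{Mem. Amer. Math. Soc.} 269 (2021), no. 1315. Section numbers refer to arXiv:1703.01854.

\bibitem{GrPe11} K.-G. Grosse-Erdmann and A. Peris Manguillot, \textit{Linear chaos}, Springer, London, 2011.

\bibitem{Kec95} A. S. Kechris, \textit{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{Men17} Q. Menet, Linear chaos and frequent hypercyclicity, \textit{Trans. Amer. Math. Soc.} 369 (2017), 4977--4994.

\bibitem{Men20} Q. Menet, A bridge between $\mathcal U$-frequent hypercyclicity and frequent hypercyclicity, \textit{J. Math. Anal. Appl.} 482 (2020), 123569; arXiv:1904.04818.

\bibitem{Rea85} C. J. Read, A solution to the invariant subspace problem on the space $\ell_1$, \textit{Bull. London Math. Soc.} 17 (1985), 305--317.

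\end{thebibliography}

\end{document}
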